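\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{remark}{{\it Remark}}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Bs}{B^{\sigma}_{2,1}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of global existence for the compressible
Euler-Maxwell equations in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J.~Xu's theorem on global classical solutions
of the damped Euler-Maxwell equations near a constant state in
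$B^{1+N/2}_{2,1}$, uniformly in the relaxation time and the speed of
light. One $L^2$ estimate for the linearized equations controls both
differences and derivatives of solutions, and the solution is obtained
as a telescoping series of smooth ones. No nonlinear estimate or local
theory in Besov spaces is needed. The theorem cannot be proved
verbatim: we show that the two electromagnetic dissipation terms in
its energy inequality are false as stated. We prove all its other
assertions, and replace these two terms by bounds that are optimal in
the frequency and in both parameters.
\end{abstract}

\begin{keywords}
Euler-Maxwell equations, classical solutions, Chemin-Lerner spaces,
nonlinear interpolation, regularity loss
\end{keywords}

\begin{AMS}
35L45, 76N15, 35B25
\end{AMS}

\pagestyle{myheadings} \thispagestyle{plain}
\markboth{Compressible Euler-Maxwell equations}{A short proof of global existence}

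\section{Introduction and main results}
Hydrodynamic models treat the electrons in a semiconductor as a charged
gas slowed down by collisions with the lattice \cite{MRS}. At high
operating frequencies the magnetic field of the current is no longer
negligible, and the gas must be coupled to the full Maxwell system.
With the Debye length scaled to one, the equations on
$[0,\infty)\times\R^N$, $N\geq2$, are
\begin{equation}\label{EM}
\left\{
\begin{aligned}
&\partial_t n+\nabla\cdot(n\bu)=0,\\
&\partial_t(n\bu)+\nabla\cdot(n\bu\otimes\bu)+\nabla P(n)
 =-n(\bE+\eps\bu\times\bB)-n\bu/\tau,\\
&\eps\partial_t\bE-\nabla\times\bB=\eps n\bu,\qquad
 \eps\partial_t\bB+\nabla\times\bE=0,\\
&\nabla\cdot\bE=\bar n-n,\qquad \nabla\cdot\bB=0 .
\end{aligned}
\right.
\end{equation}
Here $n$ and $\bu$ are the density and velocity, $(\bE,\bB)$ is the
electromagnetic field, and $\bar n>0$ is a constant. The pressure is
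$P(n)=P_0n^\gamma$ with $P_0>0$, $\gamma\geq1$. The relaxation time
$\tau$ and the inverse light speed $\eps$ lie in $(0,1]$. We fix a
constant field $\overline{\bB}$ and write
\[
W=(\varrho,\bu,\bE,\bF)=(n-\bar n,\bu,\bE,\bB-\overline{\bB}),
\qquad \sigma=1+N/2 .
\]
The initial data are subject to the compatibility conditions
\begin{equation}\label{data}
W|_{t=0}=W_0,\qquad \nabla\cdot\bE_0=-\varrho_0,\qquad
\nabla\cdot\bF_0=0 .
\end{equation}

\subsection{Dissipation analysis}
Theorem 1.2 of Xu \cite{X} states that small data in $\Bs$ give unique
global classical solutions, and that
\begin{equation}\label{claimed}
\begin{split}
&\|W\|_{\wL^\infty(\Bs)}
+\Big\|\Big(\sqrt\tau\varrho,\frac{\bu}{\sqrt\tau}\Big)\Big\|_{\wL^2(\Bs)}\\
&\qquad+\sqrt{\tau\eps}\,\|\bE\|_{\wL^2(\Bs)}
+\frac1{\sqrt\eps}\|\nabla\bB\|_{\wL^2(B^{\sigma-1}_{2,1})}
\leq C\|W_0\|_{\Bs}
\end{split}
\end{equation}
uniformly in $(\tau,\eps)$. Neither term on the second line can be
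bounded in this way. In \cite{X} both come from an identity in which
$\|\nabla\times\bE\|_{L^2}^2$ and $\|\nabla\times\bB\|_{L^2}^2$ have
the same sign. Since the curl is symmetric, their signs are opposite:
\[
\eps\frac{d}{dt}\int\bE\cdot\nabla\times\bB
=\|\nabla\times\bB\|_{L^2}^2-\|\nabla\times\bE\|_{L^2}^2
+\eps\int n\bu\cdot\nabla\times\bB .
\]
The actual dissipation of the fields is measured by the symbols
\begin{equation}\label{weights}
\omega=\frac1{1+\tau k},\qquad \theta=\frac{k}{\tau+k}\,\omega,
\qquad\mbox{where } k=\frac{|\xi|}{\eps}.
\end{equation}
We use the same letters for the corresponding Fourier multipliers. We
denote by $Q=\nabla\Delta^{-1}\nabla\cdot$ the orthogonal projection
onto gradient fields.

\subsection{Main results}
Global weak solutions in one dimension were constructed by Chen, Jerome
and Wang \cite{CJW}, and local smooth solutions by Jerome \cite{J}.
Small global solutions in Sobolev spaces are due to Peng, Wang and Gu
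\cite{PWG}, Duan \cite{D}, and Ueda, Wang and Kawashima \cite{UWK}; see
also \cite{TWW}, and \cite{Wa} for estimates uniform in small
parameters. The papers \cite{D,UWK} show that the dissipation of
$(\bE,\bB)$ loses one derivative.

At critical regularity, the closest works after \cite{X} are those of
Xu, Xiong and Kawashima \cite{XXK} and of Crin-Barat, Peng, Shou and Xu
\cite{CPSX}. The first treats two fluids with $\tau=\eps=1$. The second
treats $N=3$ and $\eps=1$ uniformly in $\tau$, in a larger hybrid space
with three frequency regimes. Both have the correct loss of one
derivative. Like \cite{X}, they estimate the frequency-localized
equations by nonlinear calculus in Besov spaces. We shall localize only
the initial data.

\begin{theorem}\label{main}
There are $\delta_0,C_0>0$, independent of $(\tau,\eps)\in(0,1]^2$,
with the following property. If $W_0$ satisfies \eqref{data} and
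$\|W_0\|_{\Bs}\leq\delta_0$, then \eqref{EM}--\eqref{data} has a unique
global solution with
\[
W\in\widetilde\cC(\Bs)\cap\widetilde\cC^1(B^{\sigma-1}_{2,1}).
\]
It satisfies $n\geq\bar n/2$ and
$(n,\bu,\bE,\bB)\in\cC^1([0,\infty)\times\R^N)$, and
\begin{equation}\label{est}
\begin{split}
&\|W\|_{\wL^\infty(\Bs)}
+\Big\|\Big(\sqrt\tau\varrho,\frac{\bu}{\sqrt\tau}\Big)\Big\|_{\wL^2(\Bs)}\\
&\qquad+\sqrt\tau\,\|(Q\bE,\omega\bE,\theta\bF)\|_{\wL^2(\Bs)}
\leq C_0\|W_0\|_{\Bs}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\rm
This is \cite[Theorem 1.2]{X} with only the second line of
\eqref{claimed} changed. The bound claimed there for $\bE$ remains true
for its gradient part. Since $\omega\geq\eps/(1+|\xi|)$ and
$\theta\geq\eps|\xi|/(1+|\xi|)^2$, estimate \eqref{est} also gives the
familiar form with loss of one derivative,
\[
\eps\sqrt\tau\,\Big(\|\bE\|_{\wL^2(B^{\sigma-1}_{2,1})}
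+\|\nabla\bB\|_{\wL^2(B^{\sigma-2}_{2,1})}\Big)\leq C\|W_0\|_{\Bs}.
\]
\end{remark}

\begin{remark}\rm
The proof imports only the classical $H^s$ local theory and Moser's
inequalities. It uses no commutator, product or composition estimate in
Besov or Chemin-Lerner spaces, and no local theory at critical
regularity such as \cite{XK}. The linear estimate needs neither a
Shizuta-Kawashima matrix nor a division into frequency regimes: the
density is controlled at all frequencies by testing the momentum
equation with $Q\bE$. The unknown $n$ is kept, so the Gauss law stays
linear and $\gamma=1$ is not a separate case.
\end{remark}

\begin{remark}\rm
Several ideas are borrowed. Summing solutions with truncated data, by
means of a weak Lipschitz bound and a tame bound, goes back to Bona and
Smith \cite{BS}. We use the frequency envelope form of Ifrim and Tataru
\cite{IT} and of Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ},
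who observed that it yields Chemin-Lerner bounds and continuity in
time. Here the dissipation is built into the norms, which makes the
scheme global and uniform. The symmetrizer and the cross terms
$\int\bu\cdot\bE$ and $\int\bE\cdot\nabla\times\bB$ are standard
\cite{PWG,D,UWK,TWW}. Testing with $Q\bE$ is a form of the stream
function technique; see \cite{CPS} and its references. That the
dissipation of $(\varrho,\bu)$ is enough to close the estimates can
already be read off from the first two energy lemmas of \cite{X}.
\end{remark}

The second result shows that the change in \eqref{claimed} is necessary
and that the new weights cannot be improved.

\begin{theorem}\label{sharp}
Let $N=3$, $\bar n=1$, $\overline{\bB}=0$, and fix
$\tau,\eps\in(0,1]$. Let $p=p(|\xi|)\geq0$ be a bounded continuous
symbol. If the solutions of Theorem \ref{main} satisfy
\[
\|p(|D|)\bE\|_{\wL^2(\Bs)}\leq\|W_0\|_{\Bs}
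\]
for all sufficiently small data, then $p\leq C\sqrt\tau\,\omega$. If
this holds with $\bF$ in place of $\bE$, then
$p\leq C\sqrt\tau\,\theta$. Here $C$ is independent of $p,\tau,\eps$.
In particular, neither term on the second line of \eqref{claimed} is
bounded by a multiple of $\|W_0\|_{\Bs}$, even for fixed $\tau,\eps$.
\end{theorem}

\begin{remark}\rm
We do not treat the singular limits studied in \cite{X}. The strong
convergence of $\nabla\bB$ asserted there is deduced from the last term
on the left of \eqref{claimed}, so that deduction is not valid.
\end{remark}

Section \ref{tools} collects the tools. Section \ref{proofs} contains
the local theory, the proof of Theorem \ref{main}, and the proof of
Theorem \ref{sharp}, in this order.

\textbf{Notations}. Constants $C$ may depend on $N,P,\bar n$ and
$\overline{\bB}$, but not on $\tau,\eps,T$ or the smallness parameter
$\eta$ below. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for
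the norm and inner product of $L^2(\R^N)$, and
\[
|f|_T=\|f\|_{L^2_T(L^2)},\qquad
\|f\|_{\Lip}=\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}.
\]
The norm of a tuple is the sum of the norms of its entries. For
$N\neq3$ the magnetic field is understood as a $2$-form. Then
$\nabla\times\bE$, $\nabla\times\bB$, $\nabla\cdot\bB$ mean $d\bE$,
$d^*\bB$, $d\bB$, and $\bu\times\bB$ is a contraction. In all
dimensions we use only
\begin{gather*}
\langle\nabla\times\bb,\be\rangle=\langle\bb,\nabla\times\be\rangle,
\qquad \nabla\cdot\nabla\times=0,\qquad \bv\cdot(\bv\times\bb)=0,\\
\|\nabla\times f\|^2+\|\nabla\cdot f\|^2=\|\nabla f\|^2 .
\end{gather*}

\section{Tools}\label{tools}
Let $\Delta_q$, $q\geq-1$, be the nonhomogeneous dyadic blocks
\cite{BCD}. Put $S_j=\sum_{q\leq j-1}\Delta_q$, so that $S_{-1}=0$.
The Besov and Chemin-Lerner spaces are defined by finiteness of
\[
\|f\|_{B^s_{2,1}}=\sum_{q\geq-1}2^{qs}\|\Delta_qf\|,\qquad
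\|f\|_{\wL^\rho_T(B^s_{2,1})}
=\sum_{q\geq-1}2^{qs}\|\Delta_qf\|_{L^\rho_T(L^2)} .
\]
The index $T$ is dropped when $T=\infty$. As in \cite{X},
$\widetilde\cC(B^s_{2,1})$ is
$\cC([0,\infty);B^s_{2,1})\cap\wL^\infty(B^s_{2,1})$, and
$\widetilde\cC^1(B^s_{2,1})$ consists of the
$f\in\cC^1([0,\infty);B^s_{2,1})$ with
$\partial_tf\in\wL^\infty(B^s_{2,1})$. Bernstein's inequality gives
$\|\Delta_qf\|_{\Lip}\leq C2^{q\sigma}\|\Delta_qf\|$. Hence $\Bs$
embeds in $\cC^1\cap\Lip$.

\begin{lemma}\label{interp}
Let $[V]$ be a finite sum of $L^\rho_T(L^2)$ norms of bounded Fourier
multipliers applied to $V$. If $0<s<\ell$, with $\ell$ an integer, then
for every $j\geq-1$
\[
\sum_{q\geq-1}2^{qs}[\Delta_qV]\leq C_{s,\ell}
\Big(2^{js}[V]+2^{j(s-\ell)}\sum_{|\alpha|\leq\ell}[\partial^\alpha V]\Big).
\]
\end{lemma}
\begin{proof}
By Plancherel's theorem, $[\Delta_qV]$ is bounded by $[V]$ and by
$C2^{-q\ell}\sum_{|\alpha|\leq\ell}[\partial^\alpha V]$. Use the first
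bound for $q\leq j$ and the second for $q>j$.
\end{proof}

From now on $m=\lfloor\sigma\rfloor+1$. We recall Moser's inequalities
\cite[Chapter 13, \S3]{T}. For $|\beta|+|\gamma|=\ell$,
\[
\|\partial^\beta f\,\partial^\gamma g\|\leq
C_\ell(\|f\|_{L^\infty}\|g\|_{H^\ell}+\|g\|_{L^\infty}\|f\|_{H^\ell}).
\]
For a smooth function $a$ on $(0,\infty)$ and
$\|\varrho\|_{L^\infty}\leq\bar n/2$,
\begin{equation}\label{comp}
\|a(\bar n+\varrho)-a(\bar n)\|_{H^m}\leq C_a\|\varrho\|_{H^m}.
\end{equation}
The first inequality implies that, if $|\beta|,|\gamma|\leq m$ and
$|\beta|+|\gamma|\leq m+1$, then
\begin{equation}\label{moser}
\|\partial^\beta f\,\partial^\gamma g\|\leq
C(\|f\|_{\Lip}\|g\|_{H^m}+\|g\|_{\Lip}\|f\|_{H^m}).
\end{equation}
Indeed, when $|\beta|+|\gamma|=m+1$ both multi-indices are nonzero, and
we apply it to first derivatives of $f$ and $g$ with $\ell=m-1$.

\section{The proofs of main results}\label{proofs}

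\subsection{Reformulation and local existence}
Put $a=a(n)=P'(n)/n$. For classical solutions with $n>0$, system
\eqref{EM} is equivalent to
\begin{equation}\label{NL}
\left\{
\begin{aligned}
&\partial_t\varrho+\nabla\cdot(n\bu)=0,\\
&\partial_t\bu+\bu\cdot\nabla\bu+a\nabla\varrho+\bE
 +\eps\bu\times\bB+\bu/\tau=0,\\
&\partial_t\bE-\eps^{-1}\nabla\times\bF=n\bu,\qquad
 \partial_t\bF+\eps^{-1}\nabla\times\bE=0,
\end{aligned}
\right.
\end{equation}
together with $\nabla\cdot\bE=-\varrho$ and $\nabla\cdot\bF=0$. These
constraints propagate from the data, because \eqref{NL} makes
$\nabla\cdot\bE+\varrho$ and $\nabla\cdot\bF$ independent of time.
Multiplying the four equations by $a,n,1,1$ makes \eqref{NL} symmetric
hyperbolic. The theory of Kato and Majda (\cite{K},
\cite[Theorems 2.1 and 2.2]{M}) therefore gives the following.

\begin{proposition}\label{local}
Let $W_0\in H^{m+1}$ satisfy \eqref{data} and $\inf n_0>0$. There is a
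unique maximal solution
$W\in\cC([0,T^*);H^{m+1})\cap\cC^1([0,T^*);H^m)$ with $n>0$. If
$\|W(t)\|_{\Lip}$ and $\|1/n(t)\|_{L^\infty}$ are bounded on
$[0,T^*)$, then $T^*=\infty$.
\end{proposition}

\subsection{Uniform \textit{a priori} estimate and global existence}
For a function $Z=(r,\bv,\be,\bb)$ on $[0,T]\times\R^N$ and a norm $Y$
in $x$, set
\begin{gather*}
\|Z\|_{X_T(Y)}=\|Z\|_{L^\infty_T(Y)}+\sqrt\tau\,\|r\|_{L^2_T(Y)}
+\frac1{\sqrt\tau}\|\bv\|_{L^2_T(Y)},\\
[Z]_0=\|Z\|_{X_T(L^2)}+\sqrt\tau\,|(Q\be,\omega\be,\theta\bb)|_T,\\
[Z]_m=\sum_{|\alpha|\leq m}[\partial^\alpha Z]_0,\qquad
[Z]_*=\sum_{q\geq-1}2^{q\sigma}[\Delta_qZ]_0 .
\end{gather*}
For $T=\infty$, $[W]_*$ is the left side of \eqref{est}. By Bernstein's
inequality,
\begin{equation}\label{embed}
\|Z\|_{X_T(\Lip)}\leq C[Z]_* .
\end{equation}
Let $0<\eta\leq\min\{1,\bar n/2\}$. We call a solution
$W\in\cC([0,T];\Bs)\cap\cC^1([0,T];B^{\sigma-1}_{2,1})$ of \eqref{EM}
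\emph{$\eta$-small} if $\|W\|_{X_T(\Lip)}\leq\eta$. For such a solution
$n$ and $a$ lie between two positive constants.

\begin{proposition}\label{apriori}
There is $\eta>0$, independent of $\tau,\eps,T$, such that any two
$\eta$-small solutions satisfy
\begin{equation}\label{lip}
[W-\widetilde W]_0\leq C\|W(0)-\widetilde W(0)\|,
\end{equation}
and any $\eta$-small solution in
$\cC([0,T];H^{m+1})\cap\cC^1([0,T];H^m)$ satisfies
\begin{equation}\label{tame}
[W]_m\leq C\|W(0)\|_{H^m}.
\end{equation}
\end{proposition}

We first deduce the theorem from this proposition.

\medskip\noindent\textit{\underline{Proof of Theorem \ref{main}.}}
\emph{Step 1: smooth solutions.} The constraints in \eqref{data} are
linear, so $S_jW_0$ satisfies them. Take $\delta_0$ so small that
$\|S_jW_0\|_{\Lip}\leq\eta/2$ for all $j$. Let $W^j$, $j\geq-1$, be the
solution with data $S_jW_0$ given by Proposition \ref{local}. Thus
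$W^{-1}=0$, and $V^i=W^{i+1}-W^i$ has data $\Delta_iW_0$. Put
\[
c_i=2^{i(\sigma-m)}\sum_{q\leq i}2^{qm}\|\Delta_qW_0\|.
\]
Since $m>\sigma$, we have $\sum_ic_i\leq C\|W_0\|_{\Bs}$. If $W^i$ and
$W^{i+1}$ are $\eta$-small on $[0,T]$, Proposition \ref{apriori} gives
\begin{equation}\label{two}
[V^i]_0\leq C2^{-i\sigma}c_i,\qquad
[V^i]_m\leq[W^i]_m+[W^{i+1}]_m\leq C2^{i(m-\sigma)}c_i .
\end{equation}
Lemma \ref{interp} then yields
\begin{equation}\label{sum}
[V^i]_*\leq Cc_i .
\end{equation}

We show by induction that each $W^j$ is global and $\eta/2$-small on
every $[0,T]$. Suppose this holds up to the index $j$. As long as
$W^{j+1}$ exists and is $\eta$-small on $[0,T]$, \eqref{embed} and
\eqref{sum} give
\[
\|W^{j+1}\|_{X_T(\Lip)}\leq C\sum_{i\leq j}[V^i]_*
\leq C_1\|W_0\|_{\Bs},
\]
with $C_1$ independent of $j$. Choose $\delta_0\leq\eta/(2C_1)$. The
left side is continuous in $T$, is at most $\eta/2$ at $T=0$, and is at
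most $\eta/2$ whenever it is at most $\eta$. So it never exceeds
$\eta/2$, and $W^{j+1}$ is global by Proposition \ref{local}. Hence
\eqref{two} and \eqref{sum} hold for all $i$ with $T=\infty$.

\emph{Step 2: the limit.} By \eqref{sum}, the series $W=\sum_iV^i$
converges absolutely in $\widetilde\cC(\Bs)$ and satisfies \eqref{est}.
Its sum has data $W_0$ and is $\eta/2$-small. Moreover $W^j$ and
$\nabla W^j$ converge uniformly on $[0,\infty)\times\R^N$, and by
\eqref{NL} so does $\partial_tW^j$. Thus $W$ is a $\cC^1$ solution.

For the time derivative, let $C'$ denote constants that may depend on
$\tau,\eps$. We read $\partial_tW^i$ from \eqref{NL} and use the
Lipschitz bounds, \eqref{comp}, \eqref{moser} and \eqref{two}:
\begin{align*}
\|\partial_tV^i\|&\leq C'\|V^i\|_{H^1}
\leq C'\big(2^i\|V^i\|+2^{i(1-m)}\|V^i\|_{H^m}\big)
\leq C'2^{i(1-\sigma)}c_i,\\
\|\partial_tV^i\|_{H^{m-1}}&\leq C'\|(W^i,W^{i+1})\|_{H^m}
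\leq C'2^{i(m-\sigma)}c_i .
\end{align*}
Lemma \ref{interp} with $s=\sigma-1$ and $\ell=m-1$ gives
$\|\partial_tV^i\|_{\wL^\infty(B^{\sigma-1}_{2,1})}\leq C'c_i$.
Summing, we get $W\in\widetilde\cC^1(B^{\sigma-1}_{2,1})$.

\emph{Step 3: uniqueness.} Let $\widetilde W$ be another solution in
this class with the same data. As long as $\widetilde W$ is
$\eta$-small, \eqref{lip} shows that it equals $W$, so it is
$\eta/2$-small. By continuity in $T$ this persists for all time.
\hfill$\square$

\medskip
Both estimates of Proposition \ref{apriori} come from one linear
system. Given an $\eta$-small solution $W$, with its coefficients
$n,a,\bu,\bB$, consider
\begin{equation}\label{L}
\left\{
\begin{aligned}
&\partial_t\bv+\bu\cdot\nabla\bv+\nabla(ar)+\be+\eps\bv\times\bB
 +\bv/\tau=\bg,\\
&\partial_t\be-\eps^{-1}\nabla\times\bb=\bJ+\bh,
 \qquad \bJ:=n\bv+r\bu,\\
&\partial_t\bb+\eps^{-1}\nabla\times\be=0,\qquad
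 \nabla\cdot\be=-r,\qquad\nabla\cdot\bb=0 .
\end{aligned}
\right.
\end{equation}
In the next two lemmas
$Z=(r,\bv,\be,\bb)\in\cC([0,T];H^1)\cap\cC^1([0,T];L^2)$ solves
\eqref{L}, and
\[
R=\|Z(0)\|+\sqrt\tau\,|\bg|_T+\|\bh\|_{L^1_T(H^1)}<\infty .
\]

\begin{lemma}\label{fluid}
If $\eta$ is small enough, independently of $\tau,\eps,T$, then
\[
\|Z\|_{X_T(L^2)}+\sqrt\tau\,|Q\be|_T\leq CR .
\]
\end{lemma}
\begin{proof}
Put $X=\|Z\|_{X_T(L^2)}$ and
$X_0=\|Z\|_{L^\infty_T(L^2)}+|\bv|_T/\sqrt\tau$. The divergence of the
second equation in \eqref{L} is
\[
\partial_tr+\nabla\cdot(n\bv+r\bu)=-\nabla\cdot\bh .
\]
Multiply this by $ar$, and the three evolution equations in \eqref{L}
by $n\bv$, $\be$, $\bb$. Add and integrate. The pressure terms cancel,
since
$\langle ar,\nabla\cdot(n\bv)\rangle+\langle n\bv,\nabla(ar)\rangle=0$.
So do the curl terms and the two terms $\langle n\bv,\be\rangle$. Using
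$\partial_tn+\nabla\cdot(n\bu)=0$ and $a+na'=P''$, we obtain
\begin{align*}
&\frac12\frac d{dt}\int\big(ar^2+n|\bv|^2+|\be|^2+|\bb|^2\big)
+\frac1\tau\int n|\bv|^2\\
&\quad=\int\Big(r\bu\cdot\be-\frac12P''(n)r^2\,\nabla\cdot\bu\Big)
+\int\big(n\bv\cdot\bg+\be\cdot\bh-ar\,\nabla\cdot\bh\big).
\end{align*}
After integration in time, the first term on the right is at most
\[
C\|\bu\|_{L^2_T(\Lip)}\,|r|_T\,\|Z\|_{L^\infty_T(L^2)}\leq C\eta X^2,
\]
because the weights $\sqrt\tau$ and $1/\sqrt\tau$ cancel. The second
term and the initial energy are at most $CRX$. Hence
\begin{equation}\label{energy}
X_0^2\leq C(RX+\eta X^2).
\end{equation}

Now let $M$ be a symmetric Fourier multiplier of norm at most $1$. Put
$\bG=\bg-\bv/\tau-\bu\cdot\nabla\bv-\eps\bv\times\bB$. By \eqref{L},
\begin{align*}
&\frac d{dt}\langle\bv,M\be\rangle+\langle\be,M\be\rangle
-\langle ar,\nabla\cdot M\be\rangle\\
&\qquad=\langle\bG,M\be\rangle+\langle\bv,M(\bJ+\bh)\rangle
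+\eps^{-1}\langle\bv,M\nabla\times\bb\rangle .
\end{align*}
Integrating by parts in $\bu\cdot\nabla\bv$, and using the smallness of
$W$, we have
\begin{equation}\label{GJ}
|\langle\bG,\phi\rangle|\leq
C\Big(\|\bg\|+\frac{\|\bv\|}\tau\Big)\|(\phi,\tau\nabla\phi)\|,
\qquad |\bJ|_T\leq C\sqrt\tau X_0 .
\end{equation}
Multiplying the identity by $\tau$ and integrating in time therefore
gives
\begin{equation}\label{cross}
\begin{split}
&\tau\int_0^T\Big(\langle\be,M\be\rangle
-\langle ar,\nabla\cdot M\be\rangle
-\eps^{-1}\langle\bv,M\nabla\times\bb\rangle\Big)dt\\
&\qquad\leq C(R+X_0)\big(X_0+\sqrt\tau\,|(M\be,\tau\nabla M\be)|_T\big).
\end{split}
\end{equation}

Take $M=Q$. Then $Q\nabla\times\bb=0$, $\nabla\cdot Q\be=-r$ and
$\|\nabla Q\be\|=\|r\|$. The integrand on the left of \eqref{cross}
equals $\|Q\be\|^2+\int ar^2$, so
\[
\sqrt\tau\,|(r,Q\be)|_T\leq C(R+X_0).
\]
With \eqref{energy} this gives $X^2\leq C(R^2+RX+\eta X^2)$. For small
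$\eta$ we conclude that $X\leq CR$, and the lemma follows.
\end{proof}

Lemma \ref{fluid} alone suffices for global existence. The next lemma
is needed only for the terms $\omega\bE$ and $\theta\bF$ in
\eqref{est}.

\begin{lemma}\label{fields}
For the same $\eta$, we have $[Z]_0\leq CR$.
\end{lemma}
\begin{proof}
Put $Y_1=\sqrt\tau\,|\omega\be|_T$ and $Y_2=\sqrt\tau\,|\theta\bb|_T$.
Since $\tau,\eps\leq1$, the symbols \eqref{weights} satisfy
\[
\theta\leq\omega\leq1,\qquad \tau|\xi|\omega\leq1,\qquad
\tau k\omega^2\leq\theta .
\]
Take $M=\omega^2$ in \eqref{cross}. Then
\begin{gather*}
\|(M\be,\tau\nabla M\be)\|\leq2\|\omega\be\|,\qquad
|\langle ar,\nabla\cdot M\be\rangle|\leq C\|r\|^2,\\
\tau\eps^{-1}|\langle\bv,M\nabla\times\bb\rangle|
\leq\|\bv\|\,\|\theta\bb\| .
\end{gather*}
By Lemma \ref{fluid}, it follows that $Y_1^2\leq CR(R+Y_1+Y_2)$.

Next let $L=\eps^{-1}\omega^2(\tau+k)^{-2}\,\nabla\times$. Since
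$\nabla\cdot\bb=0$, Maxwell's equations in \eqref{L} give
\[
\frac d{dt}\langle\be,L\bb\rangle\geq
\|\theta\bb\|^2-\|\theta\be\|^2+\langle\bJ+\bh,L\bb\rangle .
\]
Also $\tau\|L\bb\|\leq\|\theta\bb\|\leq\|\bb\|$. Multiply by $\tau$,
integrate, and use \eqref{GJ} and Lemma \ref{fluid} to get
$Y_2^2\leq Y_1^2+CR(R+Y_2)$. The two inequalities imply
$Y_1+Y_2\leq CR$.
\end{proof}

\medskip\noindent\textit{\underline{Proof of Proposition \ref{apriori}.}}
\emph{Differences.} The function $Z=W-\widetilde W$ solves \eqref{L}
with
\[
\bg=-\bv\cdot\nabla\tilde\bu+r\nabla a
-\big(a(n)-a(\tilde n)\big)\nabla\tilde\varrho
-\eps\tilde\bu\times\bb,\qquad \bh=-r\bv .
\]
Therefore
\[
\|\bg\|\leq C\|(\varrho,\tilde\varrho,\tilde\bu)\|_{\Lip}\|Z\|,\qquad
\|\bh\|_{H^1}\leq C(\|r\|_{\Lip}\|\bv\|+\|\bv\|_{\Lip}\|r\|).
\]
Both solutions are $\eta$-small and $\sqrt\tau\leq1/\sqrt\tau$, so
H\"older's inequality in time gives $R\leq\|Z(0)\|+C\eta[Z]_0$. Lemma
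\ref{fields} yields \eqref{lip} if $\eta$ is small.

\emph{Derivatives.} For $|\alpha|\leq m$, the function
$Z=\partial^\alpha W$ solves \eqref{L} with
\begin{align*}
\bg={}&-\big(\partial^\alpha(\bu\cdot\nabla\bu)
 -\bu\cdot\nabla\partial^\alpha\bu\big)
-\big(\partial^\alpha(a\nabla\varrho)-a\nabla\partial^\alpha\varrho\big)
+\partial^\alpha\varrho\,\nabla a\\
&-\eps\big(\partial^\alpha(\bu\times\bF)-\partial^\alpha\bu\times\bF\big),\\
\bh={}&\partial^\alpha(\varrho\bu)-\varrho\,\partial^\alpha\bu
-\bu\,\partial^\alpha\varrho .
\end{align*}
By Leibniz's rule, every term of $\bg$, $\bh$ and $\nabla\bh$ is a
product of the type in \eqref{moser}. The pairs of factors are
$(\bu,\bu)$, $(a-a(\bar n),\varrho)$ and $(\bu,\bF)$ for $\bg$, and
$(\varrho,\bu)$ for $\bh$. With \eqref{comp} we obtain
\begin{align*}
\|\bg\|&\leq C\big(\|W\|_{\Lip}\|(\varrho,\bu)\|_{H^m}
+\|(\varrho,\bu)\|_{\Lip}\|W\|_{H^m}\big),\\
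\|\bh\|_{H^1}&\leq C\big(\|\varrho\|_{\Lip}\|\bu\|_{H^m}
+\|\bu\|_{\Lip}\|\varrho\|_{H^m}\big).
\end{align*}
As before, $R\leq C\|W(0)\|_{H^m}+C\eta[W]_m$. Apply Lemma
\ref{fields} and sum over $\alpha$. For small $\eta$ this gives
\eqref{tame}. \hfill$\square$

\subsection{Optimality of the dissipation rates}
We test the estimates on purely magnetic data, for which the linearized
dissipation can be computed exactly.

\medskip\noindent\textit{\underline{Proof of Theorem \ref{sharp}.}}
For $k>0$ let $(x,y,z)(t,k)$ solve
\[
x'=-x/\tau-y,\qquad y'=x+kz,\qquad z'=-ky,\qquad (x,y,z)(0)=(0,0,1).
\]
The characteristic polynomial is
$\zeta^3+\zeta^2/\tau+(1+k^2)\zeta+k^2/\tau$. By the Routh-Hurwitz
criterion the solution decays exponentially. Integrate over
$(0,\infty)$ the derivatives of $x^2+y^2+z^2$, $x^2$, $z^2$ and $xz$.
This gives, in turn,
\[
\int x^2=\frac\tau2,\qquad \int xy=-\frac12,\qquad
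\int yz=\frac1{2k},\qquad \int xz=\frac\tau2\Big(k-\frac1k\Big).
\]
Doing the same with $xy$ and $yz$, we find
\begin{equation}\label{exact}
\begin{split}
2\tau\int_0^\infty y^2\,dt&=1+\tau^2k^2\geq\frac1{2\omega^2},\\
2\tau\int_0^\infty z^2\,dt&=1+\tau^2(k^2-1+k^{-2})\geq\frac1{8\theta^2}.
\end{split}
\end{equation}
The last inequality follows from $\theta^{-1}\leq2+\tau(k+k^{-1})$ and
$(k+k^{-1})^2\leq4(k^2-1+k^{-2})$.

Fix $\kappa>0$. Let $\bF_0\in L^2$ be real, nonzero and divergence
free, with spectrum in the shell $\{\kappa\leq|\xi|\leq2\kappa\}$.
Then
\[
r=0,\qquad
(\bv,\be)=(x,y)(t,|D|/\eps)\,|D|^{-1}\nabla\times\bF_0,\qquad
\bb=z(t,|D|/\eps)\bF_0
\]
defines a solution $Z$ of \eqref{L} with $W=0$ and $\bg=\bh=0$.

Let $W^\delta$ be the solution of Theorem \ref{main} with data
$\delta(0,0,0,\bF_0)$. By \eqref{est} it is $O(\delta)$ in
$H^1\cap\Lip$, uniformly in time. Hence $W^\delta/\delta-Z$ solves the
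same constant coefficient system with zero data, and with sources
$\bg=O(\delta)$ in $L^\infty(L^2)$ and $\bh=O(\delta)$ in
$L^\infty(H^1)$. By Lemma \ref{fluid}, $W^\delta/\delta\to Z$ in
$L^\infty_T(L^2)$ for each finite $T$.

Now assume the hypothesis on $\bE$, and let $\Pi$ be the Fourier
restriction to the shell. There the dyadic weights are comparable to
$(1+\kappa)^\sigma$, so
$|\Pi p(|D|)\bE^\delta|_T\leq C\delta\|\bF_0\|$. Divide by $\delta$,
let $\delta\to0$ and then $T\to\infty$. By \eqref{exact},
\[
\int\frac{p^2}{\tau\omega^2}\,|\widehat{\bF}_0|^2\,d\xi
\leq C\int|\widehat{\bF}_0|^2\,d\xi .
\]
Shrinking the spectrum of $\bF_0$ to the sphere $|\xi|=\kappa$ shows
that $p\leq C\sqrt\tau\,\omega$ on that sphere. The same argument with
$z$ in place of $y$ treats $\bF$.

Finally, a bound for either term on the second line of \eqref{claimed}
would give the hypothesis, with $p=c$ for $\bE$ or
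$p=c|\xi|/(1+|\xi|)$ for $\bF$, for some $c>0$. This is impossible,
since $\omega$ and $\theta$ tend to zero as $|\xi|\to\infty$.
\hfill$\square$

\end{document}
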